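# The random model of forgetting: a polylogarithmic strong approximation and the exact law of the size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Elboim and Sly proved Brownian scaling limits for the random model of forgetting. We strengthen them to a strong approximation of the whole memory profile, with error $O((\log n)^{7/2})$ in place of $o(\sqrt n)$. This is optimal up to the power of the logarithm. We also find the law of the size of the memory at every finite time. It yields the exact mean, the optimal Berry–Esseen rate and a large deviation principle. The same calculation answers a question of Swart on critical return times.

## 1. Introduction

Let $x_1,x_2,\dots$ be independent uniform points of $[0,1]$, and let $S_0=\emptyset$. At step $k$ the point $x_k$ joins the memory. If it exceeds the minimum of $S_{k-1}$, that minimum is deleted. The result is $S_k$. (Starting from $\{0\}$, as in [AES], gives the same $S_k$ for $k\ge1$.) Put
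$$z_0=1-1/e,\qquad \sigma=\sqrt{3-e}/e,\qquad m_k=\min(S_k\cup\{1\}),$$
$$s(z,k)=|S_k\cap[0,z]|,\qquad r(z,k)=\#\{i\le k:\ x_i>z,\ x_i\notin S_k\}.$$
Thus $s(z_0,k)+r(z_0,k)$ is the size of the symmetric difference between $S_k$ and $\{x_i>z_0:i\le k\}$.

### Previous results

The model was introduced by Swart [Sw], and as a model of memory by Georgiou, Katkov and Tsodyks [GKT]. Swart proved that $z_0$ is the critical point. He asked whether the return time $\tau=\min\{k\ge1:s(z_0,k)=0\}$ has a tail of order $k^{-1/2}$.

The strongest results I know are those of Alon, Elboim and Sly [AES], who also credit a qualitative law of large numbers to Friedgut and Kozma. They prove that, after division by $\sqrt n$:

1. $|S_{tn}|-tn/e$ converges to a Brownian motion of variance $\sigma^2$.
2. $(s(z_0,tn),r(z_0,tn))$ converges to a reflected Brownian motion of variance $2/e^2$ together with its reflection term. The symmetric difference therefore converges to a multiple of the three-dimensional Bessel process.
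3. $s(z_0+y/\sqrt n,tn)$ converges, jointly in $y$ and $t$, to reflected Brownian motion with drift $y$.

These are weak limit theorems without a rate. In coupling form, their error is $o(\sqrt n)$.

### New results

Let $B$ be a standard Brownian motion. Let $K$ be an independent Kiefer process, that is, the continuous centred Gaussian field with
$$\mathbb E K(z,t)K(z',t')=(t\wedge t')(z\wedge z'-zz').$$
Define
$$Y(z,t)=(z-z_0)t+\sigma B(t)+K(z,t),\qquad \underline Y(z,t)=\min_{u\le t}Y(z,u).$$
Given a coupling of the model with $(B,K)$, let $\mathcal E_n$ be the supremum, over $k\le n$ and $z\in[0,1]$, of
$$\big||S_k|-k/e-\sigma B(k)\big|+\big|s(z,k)-Y(z,k)+\underline Y(z,k)\big|+\big|r(z,k)+\underline Y(z,k)\big|.$$

**Theorem 1.**

(a) For every $\gamma>0$ there is $C_\gamma$ such that, for each $n\ge2$, some coupling satisfies
$$\mathbb P\big(\mathcal E_n>C_\gamma(\log n)^{7/2}\big)\le n^{-\gamma}.$$

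(b) There is a single coupling in which $\mathcal E_n=O((\log n)^{9/2})$ almost surely.

(c) There is $c>0$ such that $\mathbb P(\mathcal E_n\ge c\log n)\to1$ for any sequence of couplings.

Statements 1–3 follow jointly from (a) by Brownian scaling. Indeed, $Y(z_0,\cdot)$ is a Brownian motion of variance $\sigma^2+z_0(1-z_0)=2/e^2$. Also, $K(z_0+y/\sqrt n,tn)-K(z_0,tn)$ is $O(n^{1/4})$ in probability, uniformly for bounded $y$ and $t$.

By (b) and Pitman's theorem [P], the symmetric difference is almost surely within $O((\log n)^{9/2})$ of $\sqrt2/e$ times a three-dimensional Bessel process. Almost sure laws therefore transfer as well. For example,
$$\limsup_{n\to\infty}\frac{s(z_0,n)+r(z_0,n)}{\sqrt{n\log\log n}}=\frac2e\quad\text{a.s.}$$
I do not claim that the exponents $7/2$ and $9/2$ are sharp.

One ingredient of Theorem 1 is an exact solution. Let
$$g(v)=1+(v-1)e^v=\sum_{k\ge2}\frac{(k-1)v^k}{k!}.$$

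**Theorem 2.** As power series in $t$,
$$\sum_{n\ge0}t^n\,\mathbb E q^{|S_n|}=\exp\left(\int_0^t\frac{q e^v}{1-q\,g(v)}\,dv\right).\tag{1}$$
Moreover, $\mathbb P(\tau>k)\sim(\pi k)^{-1/2}$.

Write $\Phi$ and $\varphi$ for the standard normal distribution function and density. For real $\theta$, let $\rho(\theta)>0$ solve $g(\rho)=e^{-\theta}$, and put $\psi=-\log\rho$.

**Corollary 3.**

(a) We have
$$\mathbb E|S_n|=\sum_{k=1}^n\Big(1+\frac1k\Big)\sum_{j=0}^{k+1}\frac{(-1)^j}{j!}=\frac{n+\log n}{e}+O(1),$$
$$\operatorname{Var}|S_n|=\sigma^2n+\frac{4-e}{e^2}\log n+O(1).$$

(b) We have
$$\sup_x\left|\mathbb P\left(\frac{|S_n|-(n+\log n)/e}{\sigma\sqrt n}\le x\right)-\Phi(x)\right|=O(n^{-1/2}).$$
This order is optimal, since $|S_n|$ is integer valued. With the centring $n/e$ of [AES], the supremum is asymptotic to $\log n/\sqrt{2\pi(3-e)n}$.

(c) $|S_n|/n$ satisfies a large deviation principle with speed $n$ and rate function $\sup_\theta(\theta x-\psi(\theta))$.

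### Method and tools

Logarithmic strong approximations for regenerative processes, such as [MR, BS], require regeneration times with exponential moments. Here $\mathbb E\tau=\infty$. We show instead that the size is additive over time intervals up to an error $O(\log n)$. We then run a dyadic induction in the spirit of Komlós, Major and Tusnády [KMT]. The key step is Lemma 8, which keeps the additivity errors from doubling at each level.

The weight $1/(1-x)$, its martingale and the monotonicity of the dynamics come from [Sw, AES]. Adding the points in increasing order, as we do in Section 2, is suggested by a remark in [Sw].

Besides textbook tools, we use the following four results. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

**(C) Cumulant bounds** [DJS, Section 2]. Suppose $X$ has mean $0$, variance $1$ and cumulants $|\kappa_j|\le j!\,\delta^{2-j}$ for $j\ge3$. Then $\sup_x|\mathbb P(X\le x)-\Phi(x)|\le C/\delta$. If $\delta\ge C$, then also
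$$\left|\log\frac{\mathbb P(X\ge x)}{1-\Phi(x)}\right|\le \frac{C(1+x^3)}{\delta}\qquad(0\le x\le c\delta).$$

**(I) Gaussian isoperimetry** (Borell [Bo], Sudakov–Tsirelson). If a Borel set has standard Gaussian measure $u$, its closed $\delta$-neighbourhood has measure at least $\Phi(\Phi^{-1}(u)+\delta)$. The same then holds for every Gaussian measure with covariance at most the identity.

**(S) Strassen's theorem** [St, Theorem 11]. Let $\mu,\nu$ be probability measures on a Polish space and let $R$ be a closed relation. If $\mu(E)\le\nu(R(E))+\eta$ for all open $E$, then some coupling of $\mu$ and $\nu$ gives $R$ probability at least $1-\eta$.

**(K) KMT for the empirical process** [KMT]. The process $\sum_{i\le n}(\mathbf 1\{x_i\le z\}-z)$ can be coupled with $\sqrt n$ times a Brownian bridge so that, for all $y>0$, their uniform distance exceeds $C\log n+y$ with probability at most $Ce^{-cy}$.

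## 2. The exact solution

### Proof of Theorem 2

A *word* is a finite sequence of *low* and *high* letters, together with a linear order on its low letters. Run the process on a word as follows. Low letters obey the usual rule. A high letter deletes the smallest stored letter, if there is one, and is never stored itself. Call a high letter *idle* if it finds the memory empty.

Give weight $a^iy^hq^p/i!$ to a word with $i$ low letters, $h$ high letters and $p$ letters stored at the end. Let $F(a,y)$ be the total weight, and let $U(a,y)$ be its value at $q=0$. These series converge for $|a|+|y|<1$ and $|q|\le1$. We have $F(0,y)=1/(1-y)$, and $F(t,0)$ is the left side of (1).

**A differential equation.** Let $\Psi$ be the total weight of words with no idle letter. Cutting a word at its last idle letter gives
$$F=(1+yU)\Psi .$$

Now replace the largest low letter of a word by a marked high letter. This is a bijection from words with at least one low letter to words with a marked high letter. It does not change the fate of any other low letter. The replaced letter survives in the original word exactly when no idle letter follows the mark in the new word.

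Give the marked letter weight $1$. All marked words together have weight $F_y$. Those with an idle letter after the mark have weight $U_y\,y\,\Psi$, again by cutting at the last idle letter. Hence
$$F_a=qF_y+(1-q)\frac{yU_y}{1+yU}\,F.\tag{2}$$

**The case $q=0$.** Equation (2) becomes $U_a=yUU_y/(1+yU)$. Together with $U(0,y)=1/(1-y)$, this determines the coefficients of $U$ in $a$ recursively.

Let $v=v(a,y)$ be the analytic solution near the origin of
$$v=a+y\,g(v),\qquad v(0,y)=0.$$
We claim that $U=1/(1-ye^v)$. We have $v_a=1/(1-yg'(v))$, $v_y=g(v)v_a$ and $g'-g=e^v-1$. The proposed function therefore satisfies
$$U_a=U(U-1)v_a,\qquad U_y=Ue^v(1+yU)v_a .$$
So it solves the equation and the initial condition, which proves the claim. In particular, (2) becomes
$$(\partial_a-q\partial_y)\log F=(1-q)(U-1)v_a.\tag{3}$$

**General $q$.** Fix $0<q<1$ and a small $t>0$. We integrate (3) along the segment $y=q(t-a)$, $0\le a\le t$. On it, $v$ runs from $0$ to $t$, and
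$$dv=(1-qg(v))\,v_a\,da,\qquad y=\frac{q(t-v)}{1-qg(v)}.$$
Substituting this value of $y$ into $U$ gives
$$\frac{U-1}{1-qg(v)}=\frac1{1-q+q(1-t)e^v}-\frac1{1-qg(v)}.$$
Since $F(0,qt)=1/(1-qt)$, we obtain
$$\begin{aligned}\log F(t,0)&=-\log(1-qt)+\int_0^t\left(\frac{1-q}{1-q+q(1-t)e^v}-\frac{1-q}{1-qg(v)}\right)dv\\&=t-\log(1-qg(t))-\int_0^t\frac{1-q}{1-qg(v)}\,dv.\end{aligned}$$
The last expression vanishes at $t=0$. Its derivative is $q(1-g+g')/(1-qg)=qe^t/(1-qg(t))$. This proves (1) for $0<q<1$, and hence for all $q$, because the coefficients are polynomials in $q$.

**Return times.** Regard points above $z_0$ as high letters. Then
$$u(t):=\sum_{k\ge0}t^k\,\mathbb P(s(z_0,k)=0)=U(tz_0,t/e).$$
Put $V=(1-t)u(t)$, which lies in $(0,1]$ for $0<t<1$. The equation for $v$ reads $(v-1)(1-ye^v)=t-1$, so $v=1-V$. Thus $1-1/u=te^{-V}$, or equivalently
$$V(1-e^{-V})=(1-t)(1-Ve^{-V}).$$
By analytic continuation this holds for all $0<t<1$. It follows that $V\sim\sqrt{1-t}$ as $t\uparrow1$.

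The zeros of $s(z_0,\cdot)$ form a renewal process, so $\sum_k t^k\,\mathbb P(\tau>k)=1/V$. Karamata's Tauberian theorem for monotone sequences gives $\mathbb P(\tau>k)\sim(\pi k)^{-1/2}$. ∎

### Proof of Corollary 3

Differentiating (1) at $q=1$ gives
$$\sum_n t^n\,\mathbb E|S_n|=\frac1{1-t}\int_0^t\frac{e^{-v}}{(1-v)^2}\,dv.$$
The coefficient of $v^{k-1}$ in the integrand is $(k+1)\sum_{j\le k+1}(-1)^j/j!$. This proves the formula for the mean.

Let $q=e^\theta$ with $\theta$ real. All coefficients of $g$ of degree at least $2$ are positive. So the only zero of $1-qg(t)$ in $|t|\le\rho$ is the simple zero $\rho=\rho(\theta)$. For nearby complex $\theta$, Rouché's theorem gives a single zero $\rho(\theta)$ in a fixed, slightly larger disc.

The integrand in (1) has residue $-e^\rho/g'(\rho)=-1/\rho$ at this zero. Hence (1) equals $(1-t/\rho)^{-1/\rho}H(t,\theta)$, where $H$ is analytic and nonzero in the larger disc. Singularity analysis with a parameter [FS, Chapter VI and Section IX.7] yields
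$$\mathbb Ee^{\theta|S_n|}=\rho^{-n}\,n^{1/\rho-1}\,\frac{H(\rho,\theta)}{\Gamma(1/\rho)}\,\big(1+O(1/n)\big),\tag{4}$$
uniformly in a complex neighbourhood of any real $\theta$. Since $\psi$ is finite and differentiable on $\mathbb R$, the Gärtner–Ellis theorem gives (c).

For large $n$, on a fixed disc about $0$, (4) gives
$$\log\mathbb Ee^{\theta|S_n|}=n\psi(\theta)+(e^{\psi(\theta)}-1)\log n+O(1).$$
Implicit differentiation gives $\psi'=(e^{-\rho}+\rho-1)/\rho^2$. As $\rho(0)=1$, we find $\psi'(0)=1/e$ and $\psi''(0)=\sigma^2$. Cauchy's estimates now give the variance in (a). They also give an absolute constant $b$ such that, for large $n$,
$$|\kappa_j(|S_n|)|\le j!\,b^{j-2}\operatorname{Var}|S_n|\qquad(j\ge3).\tag{5}$$

The first claim of (b) follows from (5), (C) and (a). Centring at $n/e$ instead shifts the argument of $\Phi$ by $\log n/\sqrt{(3-e)n}$, which gives the second claim. ∎

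## 3. The size is almost additive

In the lemmas and the proposition below, $n\ge4$ is a power of $2$ and $\Lambda\ge\log n$.

**Lemma 4.** For each $u\le n$, each of the sums
$$\sum_{x\in S_u}(z_0-x)_+,\qquad \sum_{j<n}(m_j-z_0)_+$$
exceeds $C\Lambda$ with probability at most $e^{-\Lambda}$.

*Proof.* Let $I_k(z)=\#\{0\le j<k:m_j>z\}$. The two sums equal $\int_0^{z_0}s(z,u)\,dz$ and $\int_{z_0}^1I_n(z)\,dz$. Since $I_n(z)$ is nonincreasing in $z$, the second is at most $C\int_{z_0}^{3/4}I_n(z)\,dz$.

For $z\le3/4$, put
$$W_k=\sum_{x\in S_k,\ x\le z}\frac1{1-x},\qquad \alpha=1+\log(1-z).$$
The conditional mean of $W_{k+1}-W_k$ is $-\log(1-z)-\mathbf 1\{m_k\le z\}$. Hence
$$M_k=W_k-I_k(z)+k\alpha$$
is a martingale with $M_0=0$ and increments bounded by $C$. The number $\alpha$ has the sign of $z_0-z$, and $|\alpha|\ge|z-z_0|$.

Consider the last zero of $W$ up to time $u$, and respectively before time $n$. This gives
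$$s(z,u)\le W_u\le1+\max_{j\le u}\big(M_u-M_{u-j}-j|z-z_0|\big)\qquad(z<z_0),$$
$$I_n(z)\le1+\max_{j<n}\big(-M_j-j|z-z_0|\big)\qquad(z>z_0).$$

Split time into consecutive blocks of lengths $2^i$, $i=0,1,\dots$, the last one possibly shorter. Count backwards from $u$ in the first case and forwards from $0$ in the second. Let $\omega_i(z)$ be the oscillation of $M$ on block $i$. If $j$ steps reach into block $i_0$, then $\sum_{i\le i_0}2^{i-1}\le j$. So both right sides are at most
$$1+\sum_i\big(\omega_i(z)-2^{i-1}|z-z_0|\big)_+ .$$

Condition on the history before block $i$. Azuma's maximal inequality gives $\mathbb P(\omega_i(z)>y)\le2e^{-cy^2/2^i}$. For $p\ge1$, the $i$th summand therefore has conditional $L^p$ norm at most
$$C\sqrt{p2^i}\,\exp\big(-c2^i(z-z_0)^2/p\big).$$
By Minkowski's inequality, its integral $V_i$ over $z$ has conditional $L^p$ norm at most $Cp$. Thus $e^{cV_i}$ has conditional mean at most $2$.

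There are at most $1+\log_2n$ blocks. Conditioning on them in chronological order gives $\mathbb E\exp(c\sum_iV_i)\le2n$. Markov's inequality finishes the proof. ∎

**Lemma 5.** Let $u\le n$. Let $S'_k$ be the memory produced by $x_{u+1},\dots,x_{u+k}$ from the empty set, and put
$$\Delta_k=|S_u|+|S'_k|-|S_{u+k}|.$$
With probability at least $1-3e^{-\Lambda}$, we have $0\le\Delta_k\le C\Lambda$ for all $k\le n$.

*Proof.* We check by induction that $S'_k\subseteq S_{u+k}$, and follow the set $\mathcal D_k=S_{u+k}\setminus S'_k$. Write $m'_k=\min(S'_k\cup\{1\})$. Let $m=m_{u+k}$ and $m'=m'_k$, so $m\le m'$, and let $x$ be the next arrival.

- If $m=m'$ or $x<m$, then $\mathcal D$ is unchanged.
- If $m<x<m'$, then $m$ leaves $\mathcal D$.
- If $m<m'<x$, then $m$ is replaced by $m'$ in $\mathcal D$.

The inclusion is preserved in each case. Also, $\Delta_k=|S_u|-|\mathcal D_k|$ has increment $\chi=\mathbf 1\{m<x<m'\}$.

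Let $P_k=\sum_{y\in\mathcal D_k}(z_0-y)_+$. Put $h=P_k-P_{k+1}\in[0,1]$ and $d=m'\wedge z_0-m\wedge z_0$. On $\{x>m\}$ we have $h\ge d$. If $d>0$, this event has conditional probability at least $1/e$. So, conditionally on the past,
$$\mathbb Eh\ge d/e,\qquad \mathbb E\chi=m'-m\le d+(m'-z_0)_+ .$$
Moreover,
$$e^{\chi/5-h}\le1+(e^{1/5}-1)\chi-(1-1/e)h,\qquad e^{1/5}-1<(1-1/e)/e .$$
It follows that
$$\exp\Big(\Delta_k/5+P_k-P_0-\sum_{j<k}(m'_j-z_0)_+\Big)$$
is a supermartingale starting at $1$. With probability at least $1-e^{-\Lambda}$, therefore,
$$\Delta_n/5\le\Lambda+P_0+\sum_{j<n}(m'_j-z_0)_+ .$$
Apply Lemma 4 to the last two terms, and use that $\Delta_k$ is nondecreasing. ∎

## 4. Three coupling lemmas

Let $X$ have distribution function $G$. Its *normal score* is
$$\zeta=\Phi^{-1}\big(G(X-)+V\,[G(X)-G(X-)]\big),$$
where $V$ is a fresh uniform variable. The normal score is standard normal. The next lemma is the usual quantile coupling estimate.

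**Lemma 6.** Let $X$ have mean $\mu$, variance $v$ and cumulants $|\kappa_j|\le j!\,b^{j-2}v$ for $j\ge3$. Then
$$\mathbb P\big(|X-\mu-\sqrt v\,\zeta|>Cb\Lambda\big)\le3e^{-\Lambda}.$$

*Proof.* Put $\delta=\sqrt v/b$, and let $C_0$ be a large constant. Outside probability $e^{-\Lambda}$ we have $|\zeta|\le\sqrt{2\Lambda}$.

Suppose first that $\delta^2\le C_0\Lambda$. Summing the cumulant series gives $\log\mathbb Ee^{\pm(X-\mu)/(2b)}\le\delta^2/2$. So outside probability $3e^{-\Lambda}$, both $X-\mu$ and $\sqrt v\,\zeta$ are $O(b\Lambda)$.

Now suppose that $\delta^2>C_0\Lambda$. Let $G^*$ be the distribution function of $X^*=(X-\mu)/\sqrt v$, and apply (C) to $\pm X^*$. Since $\varphi(x)/(1-\Phi(x))\ge c(1+|x|)$ for $x\ge-1$, we get, after decreasing $c$,
$$|\Phi^{-1}(G^*(x\pm))-x|\le C(1+x^2)/\delta\le1+|x|/2\qquad(|x|\le c\delta).$$
If $C_0$ is large, the bound $|\zeta|\le\sqrt{2\Lambda}$ forces $|X^*|\le c\delta$ by monotonicity. The display then gives $|X^*|\le2|\zeta|+2$, and hence $|X^*-\zeta|\le C\Lambda/\delta$. ∎

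From now on, write
$$X(k)=(|S_k|-k/e)/\sigma .$$
Let $\ell\le n$, and let $\zeta$ be the normal score of $|S_\ell|$. Lemma 6, (5) and Corollary 3(a) give
$$\mathbb P\big(|X(\ell)-\sqrt\ell\,\zeta|>C\Lambda\big)\le3e^{-\Lambda}.\tag{6}$$
For bounded $\ell$, where (5) is not asserted, this is trivial.

The next lemma is a crude form of the classical dyadic construction for empirical processes [KMT, CL]. Let $\mathcal Z=\{0,1/n,\dots,1\}$.

**Lemma 7.** Let $2\ell\le n$. Let $\Pi^-$, $\Pi^+$ and $\Pi$ be the order statistics of the first half, the second half and the whole of $x_1,\dots,x_{2\ell}$. Put
$$D(z)=\#\{i\le\ell:x_i\le z\}-\#\{\ell<i\le2\ell:x_i\le z\}.$$
From $(\Pi^-,\Pi^+)$ and fresh randomness one can construct a Brownian bridge $\beta$ on $\mathcal Z$, independent of $\Pi$, such that
$$\mathbb P\Big(\max_{\mathcal Z}|D-\sqrt{2\ell}\,\beta|>C\Lambda^2\Big)\le Cne^{-\Lambda}.$$

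*Proof.* Let $J$ be a dyadic interval with left and right halves $J'$ and $J''$. Let $N_J$ be its number of sample points, $D_J$ the increment of $D$ over it, and $\lambda_J=2\ell|J|$.

Condition on $\Pi$ and on the $D_J$ of one generation. The variables $(N_{J'}+D_{J'})/2$ are then independent and hypergeometric. When $N_J\ge2$, the conditional mean and variance of $D_{J'}$ are
$$\frac{N_{J'}}{N_J}D_J,\qquad \frac{N_{J'}N_{J''}}{N_J-1}\Big(1-\frac{D_J^2}{N_J^2}\Big).\tag{7}$$
A hypergeometric variable is distributed as a sum of independent Bernoulli variables [VM]. A centred Bernoulli variable $\varepsilon$ satisfies $|\log\mathbb Ee^{\theta\varepsilon}|\le2\operatorname{Var}\varepsilon$ for complex $|\theta|\le1$. So Lemma 6 applies conditionally to $D_{J'}$, with $b=4$.

Let $\zeta_J$ be the conditional normal score of $D_{J'}$. Revealing the generations in order shows that the $\zeta_J$ are independent standard normal variables, independent of $\Pi$. Lévy's construction gives a bridge $\beta$ for which the midpoint displacement of $\sqrt{2\ell}\,\beta$ on $J$ is $\frac12\sqrt{\lambda_J}\,\zeta_J$.

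By Bernstein's inequality, outside probability $Cne^{-\Lambda}$, all dyadic $J$ with $|J|\ge1/n$ satisfy the bound of Lemma 6 together with
$$|N_J-\lambda_J|+|D_J|\le C(\sqrt{\lambda_J\Lambda}+\Lambda),\qquad|\zeta_J|\le\sqrt{2\Lambda}.$$
Let $|J|\ge2/n$. If $\lambda_J/\Lambda$ exceeds a large constant, (7) gives mean $D_J/2+O(\Lambda)$ and standard deviation $\frac12\sqrt{\lambda_J}+O(\sqrt\Lambda)$. Thus
$$D_{J'}-D_J/2=\tfrac12\sqrt{\lambda_J}\,\zeta_J+O(\Lambda).$$
For smaller $\lambda_J$ this also holds, because every term is $O(\Lambda)$. The left side is the midpoint displacement of $D$ on $J$. Summing over the $\log_2n$ generations proves the lemma. ∎

The third lemma handles a small error in one Gaussian coordinate. The error may depend on all the other coordinates in an arbitrary way. One further independent coordinate lets us absorb it exactly, at a cost that does not depend on the dimension.

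**Lemma 8.** Let $\Pi$ be a random vector, $Z$ a standard Gaussian vector in $\mathbb R^d$, and $\zeta$ a standard normal variable. Assume that $Z$ is independent of $\Pi$, that $\zeta$ is independent of $\Pi$, and that
$$\mathbb P(|Z_1-\zeta|>\varepsilon)\le\eta .$$
Let $\xi$ be standard normal and independent of $(\Pi,Z,\zeta)$.

Then, on an extension of the probability space, there is a standard Gaussian vector $(\tilde Z,\tilde\xi)\in\mathbb R^{d+1}$, independent of $\Pi$, such that
$$\tilde Z_1+\tilde\xi=\zeta+\xi\quad\text{a.s.}$$
and, in the Euclidean norm,
$$\mathbb P\big(|(\tilde Z,\tilde\xi)-(Z,\xi)|>33\,\varepsilon\sqrt\Lambda\big)\le3\eta+6e^{-\Lambda}.$$

*Proof.* Consider two laws for $(\Pi,Z,\zeta,T)$. Under $\mu$ we take $T=\zeta+\xi$, and under $\nu$ we take $T=Z_1+\xi$. Given $(\Pi,Z,\zeta)$, the respective densities of $T$ are $\varphi(T-\zeta)$ and $\varphi(T-Z_1)$. On the set
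$$\mathcal G=\{|Z_1-\zeta|\le\varepsilon,\ \max(|T|,|Z_1|,|\zeta|)\le2\sqrt\Lambda\},$$
their ratio lies in $[e^{-\kappa},e^\kappa]$, where $\kappa=4\varepsilon\sqrt\Lambda$. Each law gives $\mathcal G^c$ mass at most $\eta+3e^{-\Lambda}$.

Under both laws, $T$ is $N(0,2)$ and independent of $\Pi$. So $w=(\Pi,T)$ has the same distribution under $\mu$ and $\nu$. For almost every $w$, the conditional laws given $w$ therefore satisfy
$$e^{-\kappa}\nu_w\le\mu_w\le e^\kappa\nu_w\quad\text{on }\mathcal G.$$
Put $\eta_w=\mu_w(\mathcal G^c)+\nu_w(\mathcal G^c)$.

Let $E$ be an open set of values of $(w,Z)$, and put $u=\nu_w(E)$. Applying the comparison to $E$ and to its complement gives
$$\mu_w(E)\le u'+\eta_w,\qquad u'=\min\{e^\kappa u,\ 1-e^{-\kappa}(1-u)\}.$$
For $0<u<1$ we have $u'/(1-u')\le e^{2\kappa}u/(1-u)$. The function $\log(\Phi/(1-\Phi))$ has derivative at least $1/2$, because $1-\Phi(|x|)\le\frac12e^{-x^2/2}$. Hence
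$$u'\le\Phi(\Phi^{-1}(u)+4\kappa),$$
and this is trivially true for $u\in\{0,1\}$.

Let $R$ be the closed relation "$\tilde w=w$ and $|\tilde Z-Z|\le4\kappa$". Under $\nu_w$, the vector $Z$ is Gaussian with covariance $\operatorname{diag}(\frac12,1,\dots,1)$. So (I) gives $u'\le\nu_w(R(E))$. Integrating over $w$,
$$\mu(E)\le\nu(R(E))+2\eta+6e^{-\Lambda}.$$

By (S), we can couple $(w,Z)\sim\mu$ with $(\tilde w,\tilde Z)\sim\nu$ so that $R$ fails with probability at most $2\eta+6e^{-\Lambda}$. Restricted to the event that $R$ fails, the laws of $w$ and $\tilde w$ still agree. We recouple this part conditionally independently given a common value of $w$. Then $\tilde w=w$ almost surely.

On the original space, sample $\tilde Z$ from its conditional law given $(w,Z)$ in this coupling, and put $\tilde\xi=\zeta+\xi-\tilde Z_1$. By the definition of $\nu$, the triple $(\Pi,\tilde Z,\tilde\xi)$ has the law of $(\Pi,Z,\xi)$. Finally, $|\tilde\xi-\xi|\le|\zeta-Z_1|+|Z-\tilde Z|$. So the total displacement is at most $8\kappa+\varepsilon\le33\varepsilon\sqrt\Lambda$ outside probability $3\eta+6e^{-\Lambda}$. ∎

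## 5. Proof of Theorem 1

### Reduction to the size and the empirical process

Put $A(z,k)=\sum_{i\le k}(\mathbf 1\{x_i\le z\}-z)$ and $y(z,k)=s(z,k)-r(z,k)$. Then
$$y(z,k)=|S_k|-\#\{i\le k:x_i>z\}=(z-z_0)k+\sigma X(k)+A(z,k).$$
The sequence $r(z,\cdot)$ is nondecreasing. It increases at step $k$ only if $x_k>m_{k-1}>z$, and in that case $s(z,k)=0$. Since $s\ge0$, it follows that
$$r(z,k)=-\min_{j\le k}y(z,j),\qquad s(z,k)=y(z,k)-\min_{j\le k}y(z,j).$$
Consequently,
$$\mathcal E_n\le C\sup_{t\le n,\ z\in[0,1]}\big(|X(\lfloor t\rfloor)-B(t)|+|A(z,\lfloor t\rfloor)-K(z,t)|\big).\tag{8}$$

### The induction

For a block of $\ell$ steps, define
$$A^\circ(z,k)=A(z,k)-\tfrac k\ell A(z,\ell),\qquad K^\circ(z,k)=K(z,k)-\tfrac k\ell K(z,\ell).$$
In this subsection all processes are indexed by $z\in\mathcal Z$ and $k\in\{0,\dots,\ell\}$, and $\|\cdot\|$ is the maximum norm.

**Proposition 9.** There are absolute constants $C_1,C_2$ with the following property. For each $\ell=2^j\le n$, one can couple $x_1,\dots,x_\ell$ with $(B,K^\circ)$ so that:

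(i) $(B,K^\circ)$ is independent of the order statistics of $x_1,\dots,x_\ell$.

(ii) $|X(\ell)-B(\ell)|\le C_1(j+1)\Lambda$ outside probability $C_1(j+1)e^{-\Lambda}$.

(iii) $\max(\|X-B\|,\|A^\circ-K^\circ\|)\le C_2(j+1)\Lambda^{5/2}$ outside probability $C_2(2\ell-1)ne^{-\Lambda}$.

*Proof.* For $\ell=1$ we have $A^\circ=K^\circ=0$, and we take $B(1)$ independent of $x_1$.

Suppose the claim holds for $\ell$, and that $2\ell\le n$. Take two independent copies of the coupling, marked $-$ and $+$, and concatenate their inputs. Let $\Pi^-,\Pi^+,\Pi$ be as in Lemma 7.

*Step 1: absorb the endpoint error of the first half.* Let $\zeta$ be the normal score of $|S^-_\ell|$. The size depends only on the relative order of the inputs, and the relative order is independent of the order statistics. Thus $\zeta$ is independent of $(\Pi^-,\Pi^+)$.

By Gram–Schmidt orthogonalisation, write the Gaussian vector $(B^-,K^{\circ-},B^+,K^{\circ+})$ as a linear image of a standard Gaussian vector $(Z,\xi)$ with
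$$Z_1=B^-(\ell)/\sqrt\ell,\qquad \xi=B^+(\ell)/\sqrt\ell .$$
By (i), $(Z,\xi)$ is independent of $(\Pi^-,\Pi^+)$. By (i) for the second copy and the independence of the copies, $\xi$ is independent of $(\Pi^-,\Pi^+,Z,\zeta)$.

By (ii) and (6), Lemma 8 applies to the vector $(\Pi^-,\Pi^+)$, with $\varepsilon=C\Lambda^2/\sqrt\ell$ and $\eta=C(j+1)e^{-\Lambda}$. Let $(\tilde B^-,\tilde K^{\circ-},\tilde B^+,\tilde K^{\circ+})$ be the same linear image of $(\tilde Z,\tilde\xi)$. It has the same law as the original vector and is independent of $(\Pi^-,\Pi^+)$.

Each coordinate is a linear form of variance at most $\ell$, so it is $\sqrt\ell$-Lipschitz in $(Z,\xi)$. Therefore, outside probability $Cne^{-\Lambda}$,
$$\|\tilde B^\pm-B^\pm\|+\|\tilde K^{\circ\pm}-K^{\circ\pm}\|\le C\Lambda^{5/2}.\tag{9}$$

*Step 2: the size.* Let $B$ be the concatenation of $\tilde B^-$ and $\tilde B^+$. The exact identity in Lemma 8 gives $B(2\ell)=\sqrt\ell\,\zeta+B^+(\ell)$. With $\Delta_k$ from Lemma 5 for $u=\ell$,
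$$X(2\ell)-B(2\ell)=\big(X^+(\ell)-B^+(\ell)\big)+\big(X^-(\ell)-\sqrt\ell\,\zeta\big)-\Delta_\ell/\sigma .$$
Only one of the two previous endpoint errors appears here. By (6) and Lemma 5, the last two terms are at most $C\Lambda$ in absolute value outside probability $6e^{-\Lambda}$. This $C$ does not depend on $C_1$. So (ii) holds for $2\ell$ if $C_1$ was chosen large enough.

On the first half, $X-B=X^--\tilde B^-$. On the second half,
$$(X-B)(\ell+k)=(X^+-\tilde B^+)(k)+(X^--\tilde B^-)(\ell)-\Delta_k/\sigma .$$
We bound the middle term by (ii) and (9). Outside probability $Cne^{-\Lambda}$, this gives
$$\|X-B\|\le\max_\pm\|X^\pm-B^\pm\|+C\Lambda^{5/2}.\tag{10}$$

*Step 3: the empirical process.* With $D$ from Lemma 7, direct substitution gives
$$A^\circ(z,k)=\frac{k\wedge(2\ell-k)}{2\ell}\,D(z)+\begin{cases}A^{\circ-}(z,k),&k\le\ell,\\A^{\circ+}(z,k-\ell),&k\ge\ell.\end{cases}$$
Define $K^\circ$ by the same formula, with $D$ replaced by $\sqrt{2\ell}\,\beta$ from Lemma 7 and $A^{\circ\pm}$ replaced by $\tilde K^{\circ\pm}$.

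The pair $(\beta,\Pi)$ is built from $(\Pi^-,\Pi^+)$ and fresh randomness, and $\beta$ is independent of $\Pi$. Hence
$$\tilde B^-,\ \tilde B^+,\ \tilde K^{\circ-},\ \tilde K^{\circ+},\ \beta,\ \Pi$$
are mutually independent. The same decomposition of a true Kiefer process has independent components with exactly these laws. So $(B,K^\circ)$ has the required law, and (i) holds.

By (9) and Lemma 7, outside probability $Cne^{-\Lambda}$,
$$\|A^\circ-K^\circ\|\le\max_\pm\|A^{\circ\pm}-K^{\circ\pm}\|+C\Lambda^{5/2}.$$
Together with (10), this proves (iii) for $2\ell$, provided $C_2$ is large enough in terms of $C_1$. ∎

### Completion of the proof

**(a)** We may round $n$ up to a power of $2$ that is at least $4$. Apply Proposition 9 with $\ell=n$.

The function $A(\cdot,n)$ depends only on the order statistics. By (K), we can construct a Brownian bridge $\beta_0$ from the order statistics and fresh randomness so that $\|A(\cdot,n)-\sqrt n\,\beta_0\|\le C\Lambda$ outside probability $Ce^{-\Lambda}$. By (i), $\beta_0$ is independent of $(B,K^\circ)$. Thus
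$$K(z,k)=K^\circ(z,k)+\frac{k}{\sqrt n}\,\beta_0(z)$$
is a Kiefer process on the grid, independent of $B$. Outside probability $Cn^2e^{-\Lambda}$,
$$\|X-B\|+\|A-K\|\le C\Lambda^{7/2}.$$

Extend $(B,K)$ to all real parameters by sampling from its conditional law given the grid values. Standard Gaussian maximal inequalities and the binomial Chernoff bound show that the following hold outside probability $Cn^2e^{-\Lambda}$:

- The oscillations of $B$ and $K$ on every grid cell are $O(\sqrt\Lambda)$.
- Every interval $[i/n,(i+1)/n]$ contains $O(\Lambda)$ of the inputs.

The supremum in (8) is therefore $O(\Lambda^{7/2})$ outside probability $Cn^2e^{-\Lambda}$. Taking $\Lambda$ to be a sufficiently large multiple of $\log n$ proves (a).

**(b)** Divide time into consecutive blocks of lengths $2^j$, $j\ge2$. On these blocks use independent copies of the coupling just constructed, with $\gamma=1$, and concatenate the increments of $(B,K)$.

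The process $A$ is exactly additive over blocks. By Lemma 5 and the Borel–Cantelli lemma, attaching block $j$ almost surely creates an additivity error $O(j)$ in $X$. By Borel–Cantelli again, the approximation error within block $j$ is almost surely $O(j^{7/2})$. Summing over $j\le\log_2n+2$ and using (8) proves (b).

**(c)** Let $h=\lfloor c_0\log n\rfloor$. The process $k/e+\sigma B(k)$ has independent increments over $\lfloor n/h\rfloor$ disjoint intervals of length $h$. If $c_0$ is small and $n$ is large, each increment is at most $-h$ with probability at least $e^{-Ch}\ge n^{-1/2}$. So, with probability tending to $1$, at least one of them is at most $-h$. Since $|S_k|$ never decreases, this forces $\mathcal E_n\ge h/2$ in any coupling. ∎
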